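\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}

\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Lcal}{\mathcal{L}}

\title{Bondy's small cycle double cover conjecture\\ for planar and \(K_5\)-minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
A cycle double cover of a graph is a family of cycles that uses each edge exactly twice.
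Bondy (1990) conjectured that every simple bridgeless graph on \(n\) vertices has a cycle double cover with at most \(n-1\) cycles.
Seyffarth (1993) proved this for \(4\)-connected planar graphs, but for planar graphs in general the best bound has remained \(3\lfloor (n-1)/2\rfloor\).
We prove Bondy's Conjecture for all planar graphs and, more generally, for all graphs with no \(K_5\) minor.
We also show that every \(4\)-connected planar graph has a double cover by at most \(n-2\) pairwise distinct cycles.
This is best possible and answers two questions of Jooken, Seamone, and Zamfirescu (2025).
\end{abstract}

\section{Introduction}\label{sec:introduction}

In this paper a \emph{graph} is finite and has no loops or parallel edges, and a \emph{cycle} is a connected \(2\)-regular graph.
A \emph{cycle double cover} (CDC) of a graph \(G\) is a family of cycles of \(G\), with repetitions allowed, such that each edge of \(G\) lies in exactly two members.
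Only bridgeless graphs can have a CDC.
A vertex of degree \(d\) lies in exactly \(d\) members of any CDC, so some graphs on \(n\) vertices, such as wheels, need \(n-1\) cycles.
A CDC of a graph on \(n\) vertices is \emph{small} if it has at most \(n-1\) members.
The following conjecture is due to Bondy~\cite{Bondy90}.

\begin{conjecture}[Bondy, 1990]\label{conj:bondy}
Every bridgeless graph has a small cycle double cover.
\end{conjecture}

Conjecture~\ref{conj:bondy} holds for complete graphs and for triangulations of surfaces (see~\cite{Bondy90}), and a theorem of Li~\cite{Li90} on path double covers implies it for graphs with a vertex adjacent to all others.
MacGillivray and Seyffarth~\cite{MaSe01} proved it for several classes of line graphs.
For Eulerian graphs it follows from Haj\'os' Conjecture on cycle decompositions, which is known, for instance, for projective-planar graphs~\cite{FanXu02} and for graphs of pathwidth at most \(6\)~\cite{FuGeHe}.
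In 2026, OpenAI announced a proof that every bridgeless graph has a CDC (see the exposition by Oum~\cite{Oum26}).
Combined with a result of Lai, Yu, and Zhang~\cite{LaYuZh94}, this settles Conjecture~\ref{conj:bondy} for cubic graphs.
The general case is listed as open in~\cite{Oum26}.

The conjecture has also been open for planar graphs.
The faces of a \(2\)-connected plane graph form a CDC, but there may be as many as \(2n-4\) of them.
The Four Colour Theorem and the planar case of Haj\'os' Conjecture give a CDC with at most \(3\lfloor (n-1)/2\rfloor\) cycles (see Seyffarth~\cite{Se92}), and Jooken, Seamone, and Zamfirescu~\cite{JoSeZa} report this as the best general bound for planar graphs.
Using Hamiltonian cycles, Seyffarth~\cite{Se93} proved Conjecture~\ref{conj:bondy} for \(4\)-connected planar graphs.
Two questions about her theorem are left open in~\cite{JoSeZa}: whether \(n-1\) can be lowered to \(n-2\), and whether the cover can be chosen to be \emph{true}, that is, with no repeated cycle.
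Here we prove Conjecture~\ref{conj:bondy} for every graph with no \(K_5\) minor, and hence for every planar graph (see Theorem~\ref{theo:main}).
We also answer both questions affirmatively (see Corollary~\ref{cor:four}).
The proofs use neither the Four Colour Theorem nor the existence of CDCs in general graphs.

Our reduction step parallels the notion of \emph{feasible reducing scheme}, which Botler, Jim\'enez, and Sambinelli~\cite{BoJiSa}, building on~\cite{BoSaCoLe}, devised for Gallai's Conjecture on path decompositions.
Such a scheme splits the edges around a set of vertices in two parts.
One part is covered by new paths, whose number is paid for by the vertices that disappear.
The other part consists of paths that are spliced, at no cost, into a solution for the reduced graph.
We adapt this accounting to double covers, where each lost vertex pays for one cycle, and, as in~\cite{BoJiSa}, we finish by examining a smallest piece cut off by a small separator.
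A similar choice of piece was combined with Wagner's Theorem by Zhang, Liu, and Hong~\cite{ZhLiHo} to prove Gallai's Conjecture for \(K_5\)-minor-free graphs.

Our pieces may be arbitrarily large, and the main new ingredient is an explicit construction of schemes for them.
We keep all non-triangular faces and at most half of the triangular ones, and we reroute the kept faces so that they absorb the discarded triangles.
The new routes follow the neighborhoods of vertices, as do the cycles in the known proof for triangulations~\cite{Bondy90}.

Section~\ref{sec:notation} collects notation and the classical results that we need.
Section~\ref{sec:reducing} introduces reducing schemes for double covers and gives the construction just described.
The main theorem is proved in Section~\ref{sec:main}, and Section~\ref{sec:concluding} discusses possible extensions.

\section{Notation and auxiliary results}\label{sec:notation}

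For undefined terms we refer to~\cite{Di10}.
For \(A\subseteq V(G)\), we write \(N_G(A)\), or \(N(A)\), for the set of vertices outside \(A\) with a neighbor in \(A\).
A \emph{separator} of \(G\) is a set \(Z\subseteq V(G)\) such that \(G-Z\) is disconnected.
If \(Z\) is a separator of minimum size, then each vertex of \(Z\) has a neighbor in each component of \(G-Z\).
Two copies of the same cycle in a CDC count as different members.

Each face of a \(3\)-connected plane graph is bounded by an induced cycle~\cite[Section~4.2]{Di10}, and we identify the face with this cycle.
A face is \emph{large} if its length is at least \(4\), and \emph{triangular} otherwise.

Petersen's Theorem states that every bridgeless cubic multigraph has a perfect matching.
We also use two elementary facts.
First, the vertices covered by a matching are all covered by some maximum matching, since augmenting a matching uncovers no vertex.
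Second, every multigraph has a \emph{balanced} orientation, in which the indegree and the outdegree of each vertex differ by at most one: join a new vertex to all vertices of odd degree and follow an Euler tour in each component.

The \emph{Wagner graph} \(V_8\) has vertex set \(\mathbb{Z}_8\), and \(i\) is adjacent to \(i-1\), \(i+1\), and \(i+4\).
Wagner~\cite{Wa37} (see~\cite[Theorem~7.3.4]{Di10}) proved that every edge-maximal \(K_5\)-minor-free graph on at least four vertices can be built recursively from plane triangulations and copies of \(V_8\) by pasting along edges and triangles.
We need the following well-known consequence.

\begin{lemma}\label{lemma:wagner}
If \(K\) is a \(3\)-connected graph with no \(K_5\) minor, then \(K\) is planar, or \(K\) is isomorphic to \(V_8\), or there is a set \(Z\) of three vertices such that \(K-Z\) has at least three components.
\end{lemma}

\begin{proof}
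Suppose that \(K\) is not planar, and add edges to \(K\) to obtain an edge-maximal \(K_5\)-minor-free graph \(K'\).
If a set separates two vertices of a graph, it still does so after another graph is pasted on along a clique.
As \(K'\) is \(3\)-connected, its construction therefore pastes only along triangles.
Since \(V_8\) has no triangle, either \(K'=V_8\), and then \(K=V_8\), or \(K'\) is built from planar graphs.
In the latter case, some step pastes two planar graphs along a triangle \(Z\) and produces a non-planar graph.
Then \(Z\) does not bound a face in both graphs, so it is a separator of one of them.
Deleting \(Z\) from their union leaves at least three components, and the same holds in \(K'\) and in \(K\).
\end{proof}

\section{Reducing schemes and firm graphs}\label{sec:reducing}

A \emph{fragment} of a graph \(G\) is a set \(A\subseteq V(G)\) with \(|A|\geq 2\), \(|N(A)|=3\), and \(A\cup N(A)\neq V(G)\).
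The \emph{reduced graph} \(G/A\) is obtained from \(G-A\) by adding a new vertex adjacent to the three vertices of \(N(A)\).
The next definition is the analogue for double covers of~\cite[Definition~1]{BoJiSa}.

\begin{definition}\label{def:scheme}
A \emph{feasible reducing scheme} for a fragment \(A\) of \(G\) is a pair \((\Ccal,\Lcal)\) such that
\begin{enumerate}[\rm (i)]
\item \(\Ccal\) is a family of at most \(|A|-1\) cycles of \(G\);
\item \(\Lcal\) consists of three paths of \(G\), one joining each pair of vertices of \(N(A)\), whose internal vertices lie in \(A\);
\item each edge with an end in \(A\) lies in exactly two members of \(\Ccal\cup\Lcal\), and the other edges lie in none.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemma:reducing}
If a fragment \(A\) of \(G\) has a feasible reducing scheme and \(G/A\) has a small CDC, then \(G\) has a small CDC.
\end{lemma}

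\begin{proof}
Let \((\Ccal,\Lcal)\) be the scheme, let \(\Dcal\) be a small CDC of \(G/A\), and let \(z\) be the new vertex of \(G/A\).
Since \(z\) has degree \(3\), each pair of edges at \(z\) lies in exactly one member of \(\Dcal\).
For each pair \(a,b\in N(A)\), replace the path \(azb\) in that member by the path of \(\Lcal\) that joins \(a\) and \(b\).
The result is a cycle, because the inserted vertices lie in \(A\).
Adding the members of \(\Ccal\), we obtain a CDC of \(G\) with at most \((|V(G)|-|A|)+(|A|-1)=|V(G)|-1\) cycles.
\end{proof}

We will obtain reducing schemes from double covers of the following graphs.

\begin{definition}\label{def:firm}
A graph is \emph{firm} if it is \(3\)-connected, has at least five vertices, and contains no path on three vertices whose vertex set is a separator.
\end{definition}

Every \(4\)-connected graph is firm, but a firm graph may have vertices of degree \(3\).

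\begin{lemma}\label{lemma:local}
Let \(K\) be a firm plane graph.
\begin{enumerate}[\rm (a)]
\item If a vertex \(u\) outside a face \(F\) is adjacent to two vertices \(v\) and \(w\) of \(F\), then \(vw\) is an edge of \(F\), and \(uvw\) is a triangular face.
\item Every vertex that lies on at most one large face has degree at least \(4\).
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If \(v\) and \(w\) are not consecutive on \(F\), then the path \(vuw\) and an arc from \(v\) to \(w\) inside \(F\) form a closed curve with a vertex of \(F\) on each side.
Then \(\{v,u,w\}\) is a separator, contrary to firmness.
So \(vw\) is an edge of \(F\).
The triangle \(uvw\) is not a separator, and hence it bounds a face.

(b) If a vertex \(v\) of degree \(3\) lies on two triangular faces, then its neighbors form a path.
This path separates \(v\) from the remaining vertices, which exist because \(|V(K)|\geq 5\).
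\end{proof}

A set \(\Fcal\) of faces of a plane graph is \emph{ample} if it contains all large faces and each vertex lies on at least two of its members.
The next lemma turns an ample set into a CDC of the same size.

\begin{lemma}\label{lemma:cycles}
If \(\Fcal\) is an ample set of faces of a firm plane graph \(K\), then \(K\) has a true CDC with \(|\Fcal|\) cycles.
Moreover, if \(y\) is a vertex of degree \(3\) that lies in no triangle, then no member of this CDC contains \(y\) and all three of its neighbors.
\end{lemma}

\begin{proof}
Let \(F\in\Fcal\) and \(v\in V(F)\).
List the neighbors of \(v\) in clockwise order as \(u_0,\ldots,u_{d-1}\), and let \(F_j\) be the face that follows the edge \(vu_j\) clockwise around \(v\), choosing \(u_0\) so that \(F_{d-1}=F\).
Let \(r\) be the least index with \(F_r\in\Fcal\).
Since \(\Fcal\) is ample, \(r\leq d-2\), and \(F_j\) is the triangle \(vu_ju_{j+1}\) for every \(j<r\).
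We call the path
\[
P(v,F)=v\,u_r\,u_{r-1}\cdots u_0
\]
the \emph{detour} of \(F\) at \(v\) (see Figure~\ref{fig:local}(a)).
If \(r=0\), it is just the edge \(vu_0\).
As \(v\) ranges over \(V(F)\), the edges \(vu_0\) run once around \(F\), all in the same direction.
Replacing each of them by the corresponding detour gives a closed walk \(W_F\).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[dot/.style={circle,fill=black,inner sep=1.7pt}]
\begin{scope}
\fill[black!12] (-2,0) rectangle (2,-1.2);
\fill[black!12] (0,0) rectangle (2,2);
\node[dot,label=below:\(v\)] (v) at (0,0) {};
\node[dot,label=left:\(u_0\)] (u0) at (180:2) {};
\node[dot,label=above left:\(u_1\)] (u1) at (135:2) {};
\node[dot,label=above:\(u_2\)] (u2) at (90:2) {};
\node[dot,label=right:\(u_3\)] (u3) at (0:2) {};
\draw (u0)--(v)--(u3) (v)--(u1);
\draw[line width=2pt,blue!70!black] (v)--(u2)--(u1)--(u0);
\node at (157:1.25) {\(F_0\)};
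\node at (112:1.25) {\(F_1\)};
\node at (1,1) {\(F_2\)};
\node at (-1,-0.65) {\(F\)};
\node at (0,-1.7) {(a)};
\end{scope}
\begin{scope}[xshift=7cm]
\fill[black!12] (-1.8,0) rectangle (1.8,-1.2);
\node[dot,label=below:\(v\)] (w) at (0,0) {};
\node[dot,label=left:\(x_1\)] (x1) at (180:1.8) {};
\node[dot,label=left:\(x_2\)] (x2) at (120:1.8) {};
\node[dot,label=right:\(x_3\)] (x3) at (60:1.8) {};
\node[dot,label=right:\(x_4\)] (x4) at (0:1.8) {};
\node[dot] (e) at (0,2.9) {};
\draw (x1)--(w)--(x4) (x2)--(w)--(x3) (x1)--(x2)--(x3)--(x4) (x2)--(e)--(x3);
\node at (150:1.04) {\(T_1\)};
\node at (90:1.04) {\(T_2\)};
\node at (30:1.04) {\(T_3\)};
\node at (0,2.02) {\(T^*\)};
\node at (-1,-0.65) {\(F_v\)};
\node at (0,-1.7) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) A detour \(P(v,F)\) with \(r=2\), drawn in bold. The shaded faces belong to \(\Fcal\).
(b) A deficient vertex \(v\) in the proof of Lemma~\ref{lemma:selection}. The triangle \(T_2\) is matched to \(T^*\), while \(T_1\) and \(T_3\) are unmatched.}
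\label{fig:local}
\end{figure}

We first show that \(W_F\) is a cycle.
The internal vertices \(u_1,\ldots,u_r\) of \(P(v,F)\) lie outside \(F\), because \(F\) is induced and \(r\leq d-2\).
Suppose that \(u\) is an internal vertex of both \(P(v,F)\) and \(P(w,F)\), where \(v\neq w\).
By Lemma~\ref{lemma:local}(a), \(vw\) is an edge of \(F\), and the other face at this edge is the triangle \(T=uvw\).
By symmetry, we may assume that \(P(w,F)\) ends at \(v\).
Then \(T\) is the face that follows \(F\) around \(w\), and \(T\notin\Fcal\) because \(P(w,F)\) has an internal vertex.
In the notation above for \(v\), we have \(w=u_{d-1}\), \(T=F_{d-2}\), and \(u=u_{d-2}\).
Since \(u\) lies on \(P(v,F)\), we get \(r=d-2\), and so \(T\in\Fcal\), a contradiction.

Next we count how often each edge is used.
The sequences \(F_0,\ldots,F_r\) associated with the different detours at a vertex \(v\) partition the faces at \(v\).
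Thus the edges of these detours are obtained by taking one edge from each face \(Q\) at \(v\): if \(Q\notin\Fcal\), the edge of the triangle \(Q\) opposite to \(v\), and if \(Q\in\Fcal\), the edge at \(v\) that \(Q\) follows clockwise.
In both cases, when \(Q\) is fixed and \(v\) ranges over \(V(Q)\), each edge of \(Q\) is taken exactly once.
Every edge lies on two faces, so \((W_F)_{F\in\Fcal}\) is a CDC of \(K\).

To see that this CDC is true, we add edge sets modulo \(2\).
The sum of \(P(v,F)\) and \(vu_0\) equals \(F_0+\cdots+F_{r-1}\).
Hence \(W_F\) is the sum of \(F\) and some faces outside \(\Fcal\).
If \(W_F=W_{F'}\) for distinct \(F,F'\in\Fcal\), then some set of faces that meets \(\Fcal\) exactly in \(\{F,F'\}\) has sum zero.
As the dual of \(K\) is connected, the only nonempty set of faces with sum zero is the set of all faces.
So \(\Fcal=\{F,F'\}\), and the induced cycle \(F\) contains every vertex, which is impossible in a \(3\)-connected graph.

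Finally, let \(y\) be as in the statement, and suppose that \(y\) lies on \(W_F\).
Each internal vertex of a detour \(P(v,F)\) lies in a triangle together with \(v\).
Therefore \(y\in V(F)\).
Let \(c\) be the neighbor of \(y\) outside \(F\).
If \(c\) lies on \(W_F\), then it is an internal vertex of some \(P(v,F)\), and \(v\neq y\) for the same reason.
But then \(cvy\) is a triangle by Lemma~\ref{lemma:local}(a), a contradiction.
\end{proof}

It remains to find an ample set with few faces.
For this we match triangular faces in adjacent pairs and keep one face from each pair.

\begin{lemma}\label{lemma:selection}
Every firm plane graph \(K\) has an ample set that contains at most half of its triangular faces.
\end{lemma}

\begin{proof}
In this proof, \emph{triangle} means triangular face of \(K\).
Let \(D\) be the graph whose vertices are the triangles, two being adjacent if they share an edge.
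A vertex of \(K\) is an \emph{inner} vertex if it lies on no large face, and a \emph{rim} vertex if it lies on exactly one.
By Lemma~\ref{lemma:local}(b), all these vertices have degree at least \(4\).
We must choose at most half of the triangles so that each inner vertex lies on at least two chosen triangles, and each rim vertex on at least one.

A rim vertex of degree \(4\) is called \emph{narrow}.
For a narrow vertex \(v\), let \(F_v\) be its large face, and let \(x_1(v),\ldots,x_4(v)\) be its neighbors in clockwise order, with \(x_1(v)\) and \(x_4(v)\) on \(F_v\).
For \(i=1,2,3\), let \(T_i(v)\) be the triangle \(v\,x_i(v)\,x_{i+1}(v)\) (see Figure~\ref{fig:local}(b)).
We omit the argument \(v\) when it is clear.
We begin by showing that
\begin{equation}\label{eq:notboth}
\text{\(x_2(v)\) and \(x_3(v)\) are not both inner vertices of degree \(4\).}
\end{equation}
Suppose that they are, and let \(x_2x_3w\) be the triangle at \(x_2x_3\) other than \(T_2\).
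The neighbors of \(x_2\) form the \(4\)-cycle \(x_1vx_3w\), and those of \(x_3\) form the \(4\)-cycle \(x_4vx_2w\).
So \(w\) is adjacent to \(x_1\) and \(x_4\), but not to \(v\).
Since \(x_2\notin V(F_v)\) is adjacent to \(v\) and \(w\), Lemma~\ref{lemma:local}(a) gives \(w\notin V(F_v)\).
The same lemma, applied to \(w\), now shows that \(x_1x_4\) is an edge of \(F_v\).
This is impossible because \(F_v\) is large, and~\eqref{eq:notboth} follows.

A narrow vertex \(v\) is \emph{blocked} if \(x_2(v)\) is an inner vertex of degree \(4\).
Two narrow vertices that are consecutive on a large face can be named \(v\) and \(v'\) so that \(v'=x_4(v)\), and then
\begin{equation}\label{eq:consecutive}
x_1(v')=v,\qquad x_2(v')=x_3(v),\qquad T_1(v')=T_3(v).
\end{equation}
By~\eqref{eq:notboth}, two such vertices are not both blocked.

\smallskip
\emph{Step 1: a matching.}
We claim that \(D\) has a maximum matching \(M\) such that
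\begin{enumerate}[\rm (M1)]
\item every unmatched triangle has an edge on a large face; and
\item if \(v\) is blocked and \(x_4(v)\) is narrow, then \(T_1(v)\) or \(T_3(v)\) is matched.
\end{enumerate}
For each blocked vertex \(v\), draw a new edge \(x_1x_4\) inside \(F_v\), cutting off a new face \(x_1vx_4\).
No two blocked vertices are consecutive on a large face, so these edges can be drawn without crossings.
What remains of each large face is bounded by a cycle or by two parallel edges.
Place a new vertex inside it and join this vertex to all vertices of the boundary.
We obtain a loopless plane multigraph in which every face has length \(3\).
Its dual is cubic and bridgeless, and so has a perfect matching by Petersen's Theorem.
Let \(M_0\) consist of the edges of this matching that belong to \(D\).

A triangle with no edge on a large face has all three of its dual neighbors in \(D\), so \(M_0\) satisfies (M1).
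Let \(v\) be blocked and let \(v'=x_4(v)\) be narrow.
Since \(x_2\) is inner, \(vx_1\) is the only edge of \(T_1(v)\) on a large face.
By~\eqref{eq:consecutive}, \(T_3(v)\) is adjacent to \(T_2(v)\) across \(vx_3\) and to \(T_2(v')\) across \(x_3x_4\).
Thus, for each of \(T_1(v)\) and \(T_3(v)\), the only dual neighbor outside \(D\) is the new face \(x_1vx_4\).
That face is matched to at most one of them, so \(M_0\) satisfies (M2).
We take for \(M\) a maximum matching of \(D\) that covers all triangles covered by \(M_0\).

\smallskip
\emph{Step 2: assigning unmatched triangles to vertices.}
A rim vertex is \emph{deficient} if it lies on fewer than two matched triangles.
The triangles at a rim vertex \(v\) form a path of \(D\) with \(d(v)-1\geq 3\) vertices, and no two adjacent triangles are both unmatched.
Hence, if \(v\) is deficient, then \(v\) is narrow, \(T_1\) and \(T_3\) are unmatched, and \(T_2\) is matched across the edge \(x_2x_3\) to a triangle \(T^*(v)\).
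For deficient \(v\), put
\[
\big(U(v),z(v)\big)=
\begin{cases}
(T_1,x_2) & \text{if \(v\) is not blocked,}\\
(T_3,x_3) & \text{if \(v\) is blocked.}
\end{cases}
\]
The vertices of \(U(v)\) are \(v\), \(z(v)\), and a neighbor of \(v\) on \(F_v\).
By~\eqref{eq:notboth}, \(z(v)\) is not an inner vertex of degree \(4\).

The triangles \(U(v)\) are pairwise distinct.
Indeed, suppose that \(U(v)=U(v')\) for distinct deficient vertices \(v\) and \(v'\).
We have \(v'\neq z(v)\), since \(z(v)\) lies on the matched triangles \(T_2(v)\) and \(T^*(v)\).
So \(v\) and \(v'\) are consecutive on a large face, and we may assume that \(v'=x_4(v)\).
Then \(U(v)=T_3(v)\), so \(v\) is blocked, and this contradicts (M2).

Assign \(U(v)\) to \(v\) for each deficient vertex \(v\).
By (M1), every unmatched triangle has at most one inner vertex.
Assign each remaining unmatched triangle to its inner vertex, if it has one.
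For \(v\in V(K)\), let \(\mu(v)\) be the number of triangles at \(v\) that are matched or assigned to \(v\).
Then
\begin{equation}\label{eq:mu}
\mu(v)\geq 2 \text{ for every rim vertex \(v\)},\qquad \mu(z)\geq 4 \text{ for every inner vertex \(z\)}.
\end{equation}
The first inequality holds by construction.
The second is clear if \(\mu(z)=d(z)\).
Otherwise, \(z\) lies on some \(U(v)\), so \(z=z(v)\) and \(d(z)\geq 5\).
Hence there are five distinct triangles \(R\), \(U(v)\), \(T_2(v)\), \(T^*(v)\), \(R'\) that are consecutive around \(z\).
The triangle \(R\) is matched because \(U(v)\) is not.
The triangle \(R'\) is matched as well, since otherwise \(U(v)\,T_2(v)\,T^*(v)\,R'\) would be an augmenting path for \(M\).
Thus \(z\) lies on four matched triangles, which proves~\eqref{eq:mu}.

\smallskip
\emph{Step 3: choosing the triangles.}
Define a multigraph \(J\) on \(V(K)\cup\{\infty\}\) as follows.
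For each pair of triangles \(abw\) and \(abw'\) matched by \(M\), add an edge \(ww'\).
For each triangle assigned to a vertex \(w\), add an edge \(w\infty\).
Take a balanced orientation of \(J\).
Reversing all arcs if necessary, we may assume that at most half of the edges at \(\infty\) are directed away from \(\infty\).
For each arc with head \(w\in V(K)\), choose the triangle that contains \(w\) among the one or two triangles that gave rise to the arc.

We have chosen one triangle from each matched pair, and at most half of the assigned triangles.
So at most half of all triangles are chosen.
Let \(v\in V(K)\), and let \(p\) be the number of matched pairs in which both triangles contain \(v\).
Then \(\mu(v)=2p+d_J(v)\), and \(v\) lies on at least \(p+\lfloor d_J(v)/2\rfloor=\lfloor \mu(v)/2\rfloor\) chosen triangles.
By~\eqref{eq:mu}, the chosen triangles and the large faces form an ample set.
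\end{proof}

\begin{theorem}\label{theo:firm}
Every firm planar graph \(K\) has a true CDC with at most \(|V(K)|-2\) cycles.
Moreover, if \(y\) is a vertex of degree \(3\) that lies in no triangle, then no member of this CDC contains \(y\) and all three of its neighbors.
\end{theorem}

\begin{proof}
Draw \(K\) in the plane, with \(q\) large faces and \(t\) triangular faces.
By Euler's formula, the ample set \(\Fcal\) given by Lemma~\ref{lemma:selection} satisfies
\[
|\Fcal|\;\leq\; q+\frac t2\;\leq\;\sum_{F}\frac{|E(F)|-2}{2}\;=\;|E(K)|-(q+t)\;=\;|V(K)|-2,
\]
where the sum is over all faces. Now apply Lemma~\ref{lemma:cycles}.
\end{proof}

\begin{corollary}\label{cor:four}
Every \(4\)-connected planar graph on \(n\) vertices has a true CDC with at most \(n-2\) cycles.
\end{corollary}

This statement was checked by computer for \(n\leq 10\) in~\cite{JoSeZa}.
As observed there, the bound cannot be improved for any \(n\geq 6\), because the double wheel has a vertex of degree \(n-2\).

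\section{Main result}\label{sec:main}

We now prove Conjecture~\ref{conj:bondy} for graphs with no \(K_5\) minor.
Through a sequence of claims, we show that a smallest fragment of a minimum counterexample has a feasible reducing scheme.

\begin{theorem}\label{theo:main}
Every bridgeless graph on \(n\geq 1\) vertices with no \(K_5\) minor has a CDC with at most \(n-1\) cycles.
In particular, every bridgeless planar graph has a small CDC.
\end{theorem}

\begin{proof}
Assume that the theorem fails, and let \(G\) be a counterexample whose order \(n\) is as small as possible.
Then every bridgeless minor of \(G\) with fewer than \(n\) vertices has a small CDC.
A bridgeless graph on at most three vertices is edgeless or a triangle, so \(n\geq 4\).
The first claim uses standard reductions.

\begin{claim}\label{claim:connected}
\(G\) is \(3\)-connected.
\end{claim}

\begin{proof}
If \(G\) is not \(2\)-connected, then it is the union of two smaller bridgeless graphs with at most one common vertex.
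If their orders are \(n_1\) and \(n_2\), their small CDCs together form a CDC of \(G\) with at most \(n_1+n_2-2\leq n-1\) members.
So \(G\) is \(2\)-connected.

Suppose that \(\{a,b\}\) is a separator.
Write \(G=G[V_1]\cup G[V_2]\) with \(V_1\cap V_2=\{a,b\}\) and \(|V_1|,|V_2|\geq 3\).
For \(i=1,2\), let \(G_i\) be obtained from \(G[V_i]\) by adding the edge \(ab\) if it is missing.
Then \(G_i\) is a \(2\)-connected minor of \(G\), and hence has a small CDC.
Let \(C_i\) and \(C_i'\) be the members of this CDC that contain \(ab\).
In the union of the two covers, replace \(C_1\) and \(C_2\) by the cycle \((C_1\cup C_2)-ab\).
If \(ab\notin E(G)\), do the same with \(C_1'\) and \(C_2'\).
This gives a CDC of \(G\) with at most \(|V_1|+|V_2|-3=n-1\) members, a contradiction.
\end{proof}

\begin{claim}\label{claim:triangle}
No vertex of degree \(3\) lies in a triangle.
\end{claim}

\begin{proof}
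Suppose that \(N(v)=\{a,b,c\}\) and \(ab\in E(G)\).
First assume that \(bc\in E(G)\).
The graph \(G-v\) is \(2\)-connected, so it has a CDC with at most \(n-2\) members.
Choose different members \(C_1\) and \(C_2\) containing \(ab\) and \(bc\), respectively.
Replace \(ab\) by \(avb\) in \(C_1\), replace \(bc\) by \(bvc\) in \(C_2\), and add the cycle \(vabcv\).
The result is a small CDC of \(G\), a contradiction.

Hence \(bc\notin E(G)\).
The \(2\)-connected graph \(G-va\) is a subdivision of \(G-v+bc\), which is therefore a bridgeless minor of \(G\) on \(n-1\) vertices.
So \(G-va\) has a CDC with at most \(n-2\) members.
If some member contains both \(v\) and \(a\), replace it by the two cycles into which the chord \(va\) divides it.
Otherwise, take a member \(C_1\) containing \(vb\) and a member \(C_2\) containing \(ab\), and note that \(a\notin V(C_1)\) and \(v\notin V(C_2)\).
Replace \(vb\) by \(vab\) in \(C_1\), and \(ab\) by \(avb\) in \(C_2\).
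In both cases we obtain a small CDC of \(G\), a contradiction.
\end{proof}

\begin{claim}\label{claim:exists}
\(G\) has a fragment.
\end{claim}

\begin{proof}
Suppose that \(n\leq 5\).
As \(G\neq K_5\), some vertex \(v\) has degree \(3\).
At most one vertex lies outside \(N(v)\cup\{v\}\) and all degrees are at least \(3\), so two neighbors of \(v\) are adjacent, contrary to Claim~\ref{claim:triangle}.
Thus \(n\geq 6\).
If \(G\) is \(4\)-connected, then it is planar by Lemma~\ref{lemma:wagner}, and it has a small CDC by Corollary~\ref{cor:four}.
So \(G\) has a separator \(Z\) of size \(3\).
The vertices of \(G-Z\) outside one smallest component form a fragment.
\end{proof}

From now on, let \(A\) be a fragment of minimum size, and let \(S=N(A)=\{a,b,c\}\).
Fix the vertex set \(Y\) of a component of \(G-(A\cup S)\).
By Claim~\ref{claim:connected}, \(N(Y)=S\).

\begin{claim}\label{claim:minimal}
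If \(B\) is a nonempty proper subset of \(A\) with \(|N(B)|\leq 3\), then \(|B|=1\), and \(N(B)\) is an independent set of size \(3\).
\end{claim}

\begin{proof}
The set \(N(B)\) separates \(B\) from \(Y\), so \(|N(B)|=3\).
By the choice of \(A\), the set \(B\) is not a fragment, and hence \(|B|=1\).
Claim~\ref{claim:triangle} shows that \(N(B)\) is independent.
\end{proof}

\begin{claim}\label{claim:three}
\(|A|\geq 3\).
\end{claim}

\begin{proof}
Suppose that \(A=\{u,v\}\).
Then \(u\) and \(v\) are both adjacent to all vertices of \(S\).
This is clear if \(uv\notin E(G)\).
If \(uv\in E(G)\), then each of \(u\) and \(v\) has at least two neighbors in \(S\), so they lie in a common triangle, and both have degree \(4\) by Claim~\ref{claim:triangle}.

The set \(S\) is independent.
Indeed, if \(ab\in E(G)\), say, then \(uv\in E(G)\) by Claim~\ref{claim:triangle}, and contracting \(Y\cup\{c\}\) to a vertex produces a \(K_5\).

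Let \(G'=G-u-v+ab+bc\).
This graph is obtained from the \(2\)-connected graph \(G-v\) by contracting the edge \(ub\), which lies in no triangle of \(G-v\).
So \(G'\) is a bridgeless minor of \(G\), and it has a CDC with at most \(n-3\) members.
Let \(C_1,C_2\) be the members that contain \(ab\), and let \(C_3,C_4\) be those that contain \(bc\).
Exchanging \(C_3\) and \(C_4\) if necessary, we may assume that \(C_1\) and \(C_3\) are different members, and that so are \(C_2\) and \(C_4\).
Replace \(ab\) by \(aub\) in \(C_1\) and by \(avb\) in \(C_2\).
Replace \(bc\) by \(buc\) in \(C_3\) and by \(bvc\) in \(C_4\).
No member receives the same vertex twice, so all members remain cycles.
Finally, add the cycle \(aucva\) if \(uv\notin E(G)\), and the two triangles \(auva\) and \(cuvc\) if \(uv\in E(G)\).
This gives a small CDC of \(G\), a contradiction.
\end{proof}

\begin{claim}\label{claim:attach}
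\(G[A]\) is connected, and every vertex of \(S\) has at least two neighbors in \(A\).
\end{claim}

\begin{proof}
If \(G[A]\) is disconnected, let \(B\) consist of the vertices of \(A\) outside one smallest component of \(G[A]\), so that \(N(B)\subseteq S\).
If a vertex of \(S\), say \(a\), has only one neighbor \(a'\) in \(A\), let \(B=A\setminus\{a'\}\), so that \(N(B)\subseteq\{a',b,c\}\).
In both cases \(|B|\geq 2\) by Claim~\ref{claim:three}, which contradicts Claim~\ref{claim:minimal}.
\end{proof}

Let \(K\) be obtained from \(G[A\cup S]\) by deleting all edges with both ends in \(S\) and adding a new vertex \(y\) adjacent to \(a\), \(b\), and \(c\).
Contracting \(Y\) to a vertex shows that \(K\) is a minor of \(G\).
The vertex \(y\) lies in no triangle of \(K\), and \(N_K(B)=N_G(B)\) for every \(B\subseteq A\).

\begin{claim}\label{claim:firm}
\(K\) is firm, and deleting three vertices from \(K\) leaves at most two components.
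\end{claim}

\begin{proof}
The graph \(K\) is connected, has at least seven vertices, and has the separator \(S\).
Let \(Z\) be any separator of \(K\) of minimum size, so that \(|Z|\leq 3\).
It suffices to show that \(|Z|=3\), that \(Z\) is not the vertex set of a path of \(K\), and that \(K-Z\) has exactly two components.

First suppose that \(y\notin Z\).
Let \(B\) consist of the vertices of \(K-Z\) outside the component of \(y\).
Then \(B\subseteq A\) and \(N(B)=Z\).
If \(B=A\), then \(Z=S\), and the three assertions hold because \(S\) is independent in \(K\) and \(G[A]\) is connected.
If \(B\neq A\), they follow from Claim~\ref{claim:minimal}.

Now suppose that \(y\in Z\).
Then every component of \(K-Z\) contains a neighbor of \(y\), that is, a vertex of \(S\).
Consider a component \(C\) that contains exactly one vertex of \(S\), say \(a\).
We show that \(V(C)=\{a\}\).
Otherwise, \(B=V(C)\setminus\{a\}\) is a nonempty subset of \(A\) with \(N(B)\subseteq (Z\setminus\{y\})\cup\{a\}\).
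We have \(B\neq A\), because a vertex of \(S\) in another component belongs to \(N(A)\) but not to \(N(B)\).
By Claim~\ref{claim:minimal}, \(|B|=1\) and \((Z\setminus\{y\})\cup\{a\}\) is independent.
Hence \(a\) has only one neighbor in \(A\), contrary to Claim~\ref{claim:attach}.

Since \(|S|=3\), some component of \(K-Z\) does contain exactly one vertex of \(S\), and therefore consists of that vertex alone.
By Claim~\ref{claim:attach}, this vertex has two neighbors \(p,q\in A\), and so \(Z=\{y,p,q\}\).
Thus \(|Z|=3\), and \(Z\) is not the vertex set of a path, as \(y\) is adjacent to neither \(p\) nor \(q\).
If \(K-Z\) had more than two components, each of them would contain exactly one vertex of \(S\), and hence no vertex of \(A\).
This would give \(A=\{p,q\}\), contrary to Claim~\ref{claim:three}.
\end{proof}

We can now finish the proof of Theorem~\ref{theo:main}.
By Claim~\ref{claim:firm} and Lemma~\ref{lemma:wagner}, \(K\) is a firm planar graph or a copy of \(V_8\).
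In either case, \(K\) has a CDC \(\Dcal\) with at most \(|V(K)|-2=|A|+2\) members, none of which contains all of \(y\), \(a\), \(b\), and \(c\).
If \(K\) is planar, this is Theorem~\ref{theo:firm}.
If \(K=V_8\), we may assume by symmetry that \(y=0\) and \(S=\{1,4,7\}\), and we take the five cycles
\[
01540,\qquad 04370,\qquad 076210,\qquad 1237651,\qquad 234562.
\]

Exactly three members of \(\Dcal\) contain \(y\), one for each pair of edges at \(y\).
Deleting \(y\) from them gives a set \(\Lcal\) of three paths, one joining each pair of vertices of \(S\), whose internal vertices lie in \(A\).
The other members of \(\Dcal\) form a family \(\Ccal\) of at most \(|A|-1\) cycles.
The edges of \(K-y\) are precisely the edges of \(G\) with an end in \(A\), so \((\Ccal,\Lcal)\) is a feasible reducing scheme for \(A\).

The reduced graph \(G/A\) has fewer vertices than \(G\), and it is a minor of \(G\) because \(G[A]\) is connected.
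It is also bridgeless.
Indeed, each edge at its new vertex lies on a cycle through \(Y\).
Any other edge \(e\) lies on a cycle of \(G\), and contracting \(A\) turns this cycle into a closed walk that uses \(e\) exactly once.
Hence \(G/A\) has a small CDC.
By Lemma~\ref{lemma:reducing}, so does \(G\), and this contradiction proves the theorem.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

The proof of Claim~\ref{claim:connected} works in every minor-closed class.
A \(3\)-connected graph with no \(K_{3,3}\) minor is planar or \(K_5\)~\cite{Hall43}, and \(K_5\) is double covered by two edge-disjoint Hamiltonian cycles, each taken twice.
So Theorem~\ref{theo:main} also yields Conjecture~\ref{conj:bondy} for graphs with no \(K_{3,3}\) minor.

Conjecture~\ref{conj:bondy} remains open in general, and projective-planar graphs are a natural next case.
On a surface of Euler genus \(g\), the count in the proof of Theorem~\ref{theo:firm} gives \(n-2+g\), which equals Bondy's bound when \(g=1\).
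However, Lemma~\ref{lemma:local}(a) can fail when a non-contractible curve meets the graph in at most three vertices, and then two detours of the same face may intersect.
A different choice of faces, or further reducing schemes, would be needed along such curves.

\end{document}
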